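\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{problem}{Problem}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Acal{\mathscr{A}}
\newcommand\Bcal{\mathscr{B}}
\newcommand\Ical{\mathscr{I}}
\newcommand\Ucal{\mathscr{U}}
\newcommand\Nbb{\mathbb{N}}
\newcommand\Zbb{\mathbb{Z}}

\newcommand{\osc}{\operatorname{osc}}
\newcommand\MA{\mathrm{MA}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\PID{\mathrm{PID}}
\newcommand\PA{\mathrm{PA}}

\title[Magidor--Malitz logic]{Forcing axioms and the incompactness
of Magidor--Malitz logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Countable compactness, Magidor--Malitz quantifier,
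Martin's Axiom, oscillation, P-ideal dichotomy, strong coloring}

\subjclass[2020]{Primary: 03C80, 03E50; Secondary: 03E02, 03E57}

\begin{document}

\begin{abstract}
Magidor and Malitz proved from $\diamondsuit$ that the logic with the
quantifier ``there is an uncountable homogeneous set'' is countably
compact and recursively axiomatizable.
I will show that Martin's Axiom for $\aleph_1$ dense sets refutes both
conclusions, and that the P-ideal dichotomy does so as well.
There is a single sentence, satisfiable in ZFC, which under either axiom
characterizes the standard model of arithmetic.
It uses only the quantifier for pairs.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that Martin's Axiom ($\MA_{\aleph_1}$)
and the P-ideal dichotomy ($\PID$) each imply that Magidor--Malitz logic
is neither countably compact nor axiomatizable.
A logic is \emph{countably compact} if a countable set of its sentences
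has a model as soon as each finite subset does.
It is \emph{axiomatizable} if its valid sentences form a recursively
enumerable set.

First order logic has both properties, and they are easily lost when
its expressive power is increased.
They cannot survive, for instance, in a logic which singles out the
natural numbers.
It is therefore remarkable that one can safely add the quantifier $Q$,
read ``there are uncountably many.''
This is due to Fuhrken and Vaught, and Keisler \cite{Keisler}
later found a simple list of axioms.

\begin{thm}\cite{Fuhrken}, \cite{Vaught}
The logic $L(Q)$ is countably compact and axiomatizable.
\end{thm}

Much of the combinatorics of $\omega_1$ concerns uncountable sets which
are homogeneous for a relation.
To express such properties, Magidor and Malitz introduced quantifiers
$Q^n$.
The formula $Q^n x_1 \ldots x_n\, \psi$ asserts that there is an
uncountable set any $n$ distinct elements of which satisfy $\psi$.
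The homogeneous set need not be definable.
Thus $L(Q^2)$ can already say that a partial order satisfies the
countable chain condition or that a tree is Suslin.
The logic with all of the quantifiers $Q^n$ is denoted $L(Q^{<\omega})$.

\begin{thm}\label{MM_thm}\cite{MM} ($\diamondsuit$)
The logic $L(Q^{<\omega})$ is countably compact and axiomatizable.
\end{thm}

The hypothesis cannot be dropped, or even weakened to the Continuum
Hypothesis, by a theorem of Abraham and Shelah.

\begin{thm}\label{AS_thm}\cite{AS}
It is consistent with the Continuum Hypothesis that Magidor--Malitz
logic is not countably compact.
\end{thm}

Their model comes from a special forcing construction, which controls
which products of Aronszajn trees are Suslin and which are special.
This leaves undecided what happens under the standard alternatives to
$\diamondsuit$, where there are no Suslin trees at all.

\begin{problem}
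Do forcing axioms such as $\MA_{\aleph_1}$ or the Proper Forcing Axiom
($\PFA$) decide whether Magidor--Malitz logic is countably compact, or
whether it is axiomatizable?\footnote{
The particular axioms given in \cite{MM} are clearly incomplete under
$\MA_{\aleph_1}$, since they do not refute the existence of a Suslin
tree.
This says nothing about compactness or about other systems of axioms.}
\end{problem}

I know of no earlier answer to either part of this problem.
The following theorem settles both.

\begin{mainthm} ($\MA_{\aleph_1}$ or $\PID$)
There is a satisfiable sentence $\phi$ of $L(Q^2)$, whose vocabulary
includes a unary predicate $N$ and the symbols of arithmetic, such that
in every model of $\phi$ the structure on $N$ is isomorphic to
$(\Nbb,0,1,+,\cdot,<)$.
Consequently $L(Q^2)$ is not countably compact and its set of valid
sentences is $\Pi^1_1$-hard.
\end{mainthm}

The sentence is the same for both axioms and its satisfiability is a
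theorem of ZFC.
It asserts that for each $n$ there is a coloring of the pairs of
countable ordinals which behaves randomly on sets of size $n$.
Such colorings can be obtained from Moore's oscillation theorem
\cite{Lspace}, as Peng and Wu discovered \cite{PengWu}.
The coloring attached to a nonstandard $n$ would behave randomly on all
finite sets at once, and this is what $\MA_{\aleph_1}$ forbids.
In order to bring $\PID$ to bear, we will also arrange that the
colorings have few restrictions to each countable set.
Since $\PID$ is compatible with the Continuum Hypothesis,
Theorem \ref{AS_thm} is recovered along the way.

\section{Background}

Only basic combinatorial set theory will be assumed, namely the
$\Delta$-system lemma, the pressing down lemma, and the elementary
theory of Martin's Axiom.
All of this is in Kunen's \cite{Kunen}.
Kaufmann's \cite{Kaufmann} and Malitz's \cite{Malitz} survey $L(Q)$ and
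its extensions.
We will use one substantial result about Todor\v{c}evi\'{c}'s walks on
countable ordinals \cite{pairs}.
It is quoted as Theorem \ref{osc_thm}, together with the definitions it
requires.

The set of two element subsets of $V$ is written $[V]^2$.
A \emph{coloring of $V$} is a function $c:[V]^2 \to 2$, and I will write
$c(x,y)$ for $c(\{x,y\})$.
If $a$ and $b$ are sets of ordinals, $a < b$ means that each element of
$a$ is less than each element of $b$.

The logic $L(Q^2)$ contains $L(Q)$, because $Qx\,\theta(x)$ is
equivalent to $Q^2xy\,(\theta(x) \wedge \theta(y))$.
Hence it can say that a definable set is countable.
Structures with several sorts are treated as ordinary structures with a
unary predicate for each sort, their functions being extended
arbitrarily outside of the intended domains.

Finally, $\PA^-$ denotes the finitely axiomatized theory of the
nonnegative parts of discretely ordered rings (see \cite{Kaye}).
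Each of its models has an initial segment isomorphic to $\Nbb$, which
we identify with $\Nbb$.
The remaining elements are \emph{nonstandard}.

\section{The axioms}

Martin's Axiom will enter only through the following well known
consequence of $\MA_{\aleph_1}$ (see \cite{Kunen}).
\begin{description}

\item[Productivity]
The product of two partial orders which satisfy the countable chain
condition again satisfies it.

\end{description}
The second axiom requires a definition.

\begin{defn}
Let $\Ical$ be an ideal of countable subsets of $\omega_1$ which
contains all of the finite sets.
It is a \emph{P-ideal} if for any $Z_k$ $(k < \omega)$ in $\Ical$ there
is a $Z$ in $\Ical$ such that each $Z_k \setminus Z$ is finite.
\end{defn}

We need the P-ideal dichotomy only for ideals on $\omega_1$, and in this
paper $\PID$ refers to that case.
\begin{description}

\item[$\PID$]
If $\Ical$ is a P-ideal on $\omega_1$, then either there is an
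uncountable set all of whose countable subsets are in $\Ical$, or
$\omega_1$ is a union of countably many sets which have no infinite
subset in $\Ical$.

\end{description}
Abraham and Todor\v{c}evi\'{c} \cite{AT} proved that this statement is
consistent with the Continuum Hypothesis.
It is also a consequence of $\PFA$.
See \cite{PID} for the unrestricted dichotomy.

\section{A combinatorial reduction}

We begin by translating the problem into a question about colorings.
Two properties are involved.
The first goes back to Galvin \cite{Galvin}, who used a property of this
kind to refute the productivity of the countable chain condition from
the Continuum Hypothesis.

\begin{defn}
A coloring $c$ of $V$ is \emph{$n$-Galvin} if whenever $\Acal$ is an
uncountable family of pairwise disjoint nonempty subsets of $V$, each of
size at most $n$, and $\epsilon < 2$, there are $a \ne b$ in $\Acal$
such that $c(x,y) = \epsilon$ for all $x$ in $a$ and $y$ in $b$.
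It is \emph{Galvin} if it is $n$-Galvin for every $n < \omega$.
\end{defn}

\begin{defn}
A coloring $c$ of $V$ is \emph{narrow} if for every countable
$Z \subseteq V$ the set
$$\{c(\cdot,y) \restriction Z : y \in V \setminus Z\}$$
is countable.
\end{defn}

Neither property refers to an ordering of $V$, so both are preserved
when a coloring is transferred along a bijection.

\begin{thm}\label{reduction_thm}
There is a sentence $\phi$ of $L(Q^2)$, implying that $N$ is a model of
$\PA^-$, with the following properties:
\begin{enumerate}

\item $\phi$ has a model iff for each $n < \omega$ there is a narrow
$n$-Galvin coloring of $\omega_1$.

\item $\phi$ has a model in which $N$ contains a nonstandard element iff
there is a narrow Galvin coloring of $\omega_1$.

\end{enumerate}
\end{thm}

\begin{proof}
There are three sorts $N$, $V$, and $S$.
Besides the symbols of arithmetic on $N$, the vocabulary has a binary
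relation $\prec$ on $V$, a relation $E \subseteq V \times S$, and
functions
$$\|\cdot\|: S \to N, \qquad C,\tau : N \times V \times V \to N.$$
For $s$ in $S$, let $\hat s = \{x \in V : x \mathrel{E} s\}$.
The sentence $\phi$ is the conjunction of the following assertions.
\begin{enumerate}

\item[(a)] $N$ is a countable model of $\PA^-$.

\item[(b)] $V$ is uncountable and is linearly ordered by $\prec$, and
each of its elements has countably many predecessors.

\item[(c)] There is an $s$ in $S$ with $\hat s = \emptyset$ and
$\|s\| = 0$.
For all $s$ in $S$ and $x$ in $V$ there is a $t$ in $S$ with
$\hat t = \hat s \cup \{x\}$ and $\|t\| \leq \|s\| + 1$.

\item[(d)] For all $n$, $x$, and $y$ we have
$C(n,x,y) = C(n,y,x) \in \{0,1\}$.

\item[(e)] Whenever $x \prec z$, $z \preceq y$, $z \preceq y'$, and
$\tau(n,z,y) = \tau(n,z,y')$, we have $C(n,x,y) = C(n,x,y')$.

\item[(f)] For all $n$ in $N$ and $\epsilon$ in $\{0,1\}$,
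$$\neg Q^2 st\ \theta(n,\epsilon,s,t).$$
Here $\theta$ says that $s$ and $t$ are in $S$, that $\|s\|$ and $\|t\|$
are at most $n$, that $\hat s$ and $\hat t$ are disjoint, and that
$C(n,x,y) \ne \epsilon$ for some $x$ in $\hat s$ and $y$ in $\hat t$.

\end{enumerate}

Consider any model of $\phi$.
By (b), $V$ has cardinality $\aleph_1$ and each of its countable subsets
has a strict upper bound.
By (d), each $n$ in $N$ determines a coloring $c_n(x,y) = C(n,x,y)$ of
$V$.

\begin{claim}
The coloring $c_n$ is narrow, and it is $k$-Galvin for every standard
$k \leq n$.
\end{claim}

\begin{proof}
Let $Z \subseteq V$ be countable and let $z$ be a strict upper bound for
it.
There are only countably many $y \prec z$.
For the remaining $y$, (e) shows that $c_n(\cdot,y) \restriction Z$ is
determined by $\tau(n,z,y)$, which lies in the countable set $N$.
Hence $c_n$ is narrow.

Now let $k \leq n$ be standard and suppose that $\Acal$ and $\epsilon$
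witness that $c_n$ is not $k$-Galvin.
Applying (c) at most $k$ times, choose for each $a$ in $\Acal$ an $s_a$
in $S$ such that $\hat s_a = a$ and $\|s_a\| \leq k$.
The set $\{s_a : a \in \Acal\}$ is uncountable and
$\theta(n,\epsilon,s_a,s_b)$ holds whenever $a \ne b$.
This contradicts (f).
\end{proof}

The claim gives the forward implication in (1).
A nonstandard $n$ is greater than every standard $k$, so it also gives
the forward implication in (2).

For the converses, suppose that $N$ is a countable model of $\PA^-$ and
that for each $n$ in $N$ we are given a narrow coloring $c_n$ of
$\omega_1$ which is $k$-Galvin for all standard $k \leq n$.
Let $(V,\prec)$ be $\omega_1$ and let $S$ consist of its finite subsets,
with $E$ being membership and $\|s\|$ the cardinality of $s$.
Put $C(n,x,y) = c_n(x,y)$ if $x \ne y$ and $C(n,x,x) = 0$.
For each $n$ and $z$, enumerate the countable set
$\{c_n(\cdot,y) \restriction z : z \leq y < \omega_1\}$ and let
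$\tau(n,z,y)$ be the index of $c_n(\cdot,y) \restriction z$.
Then (a)--(e) hold.

If (f) failed for $n$ and $\epsilon$, there would be an uncountable
family of finite sets any two of which satisfy $\theta$.
Uncountably many of them would have the same size $k$, which is standard
and at most $n$.
These would witness that $c_n$ is not $k$-Galvin.
We have therefore built a model of $\phi$.
For (1), take $N = \Nbb$.
For (2), take $N$ to be nonstandard and let every $c_n$ be the given
narrow Galvin coloring.
\end{proof}

\section{The proof of the main result}

In view of Theorem \ref{reduction_thm}, our task is to prove the
following.

\begin{thm}\label{coloring_thm}
For each $n < \omega$ there is a narrow $n$-Galvin coloring of
$\omega_1$.
If either $\MA_{\aleph_1}$ or $\PID$ holds, then there is no narrow
Galvin coloring of $\omega_1$.
\end{thm}

The argument is divided into lemmas.
Those which need an assumption beyond ZFC are marked with it.

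First let us recall the oscillation function of \cite{Lspace}.
For $0 < \beta < \omega_1$, fix a cofinal set $C_\beta \subseteq \beta$
which contains $0$ and has finite intersection with each
$\alpha < \beta$.

\begin{defn}
If $\alpha \leq \beta < \omega_1$, the \emph{walk from $\beta$ to
$\alpha$} is the sequence
$\beta = \beta_0 > \beta_1 > \ldots > \beta_k = \alpha$ given by
$\beta_{i+1} = \min(C_{\beta_i} \setminus \alpha)$.
If $\alpha > 0$, its \emph{lower trace} is the set
$$L(\alpha,\beta) =
\Big\{\max \bigcup_{j \leq i} (C_{\beta_j} \cap \alpha) : i < k\Big\}.$$
We put $L(0,\beta) = \emptyset$.
\end{defn}

Let $e_\beta:\beta \to \omega$ $(\beta < \omega_1)$ be the sequence of
finite-to-one functions used in \cite{Lspace}.
The only feature of it which we use directly is its \emph{coherence}: if
$\delta \leq \beta$, then $e_\beta \restriction \delta$ differs from
$e_\delta$ in finitely many places.

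\begin{defn}
If $\alpha < \beta < \omega_1$, then $\osc(\alpha,\beta)$ is the number
of pairs $\xi < \eta$ of consecutive elements of $L(\alpha,\beta)$ such
that $e_\alpha(\xi) \leq e_\beta(\xi)$ and
$e_\alpha(\eta) > e_\beta(\eta)$.
\end{defn}

The following theorem of Moore is proved in ZFC.

\begin{thm}\label{osc_thm}\cite[\S 4]{Lspace}
Let $k$, $l$, and $p$ be positive integers.
Suppose that $\Acal$ is an uncountable family of pairwise disjoint
$k$-element subsets of $\omega_1$ and that $\Bcal$ is an uncountable
family of pairwise disjoint $l$-element subsets of $\omega_1$.
Then there are $a$ in $\Acal$ and $b_0,\ldots,b_{p-1}$ in $\Bcal$ such
that for all $m < p$, $i < k$, and $j < l$ we have $a < b_m$ and
$$\osc\big(a(i),b_m(j)\big) = \osc\big(a(i),b_0(j)\big) + m.$$
Here $a(i)$ and $b_m(j)$ refer to the increasing enumerations of $a$ and
$b_m$.
\end{thm}

Our colorings will be functions of $\osc$.
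The next lemma, a standard computation with walks, shows that all such
colorings are narrow.

\begin{lem}\label{narrow_lem}
For each $\delta < \omega_1$, the set
$\{\osc(\cdot,\beta) \restriction \delta : \delta \leq \beta < \omega_1\}$
is countable.
\end{lem}

\begin{proof}
Given $\beta \geq \delta$, let $\beta_0 > \ldots > \beta_k$ be the walk
from $\beta$ to $\delta$ and put
$$w(\beta) = \langle C_{\beta_i} \cap \delta : i < k \rangle.$$
This is a finite sequence of finite subsets of $\delta$.
By coherence, the pair
$\big(w(\beta),e_\beta \restriction \delta\big)$ takes only countably
many values.
It is enough to see that this pair determines $\osc(\alpha,\beta)$ for
each $\alpha < \delta$.

Suppose first that $C_{\beta_i}$ meets $[\alpha,\delta)$ for some
$i < k$, and take the least such $i$.
The walk from $\beta$ to $\alpha$ then consists of
$\beta_0,\ldots,\beta_i$ followed by the walk to $\alpha$ from
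$\min\big((C_{\beta_i} \cap \delta) \setminus \alpha\big)$.
If there is no such $i$, it consists of $\beta_0,\ldots,\beta_{k-1}$
followed by the walk from $\delta$ to $\alpha$.
In both cases the sequence of sets $C_\gamma \cap \alpha$, as $\gamma$
runs through the walk, can be read off from $\alpha$, $\delta$, and
$w(\beta)$.
So $w(\beta)$ determines $L(\alpha,\beta)$.
Since $L(\alpha,\beta) \subseteq \alpha$, the only other information
about $\beta$ needed to compute $\osc(\alpha,\beta)$ is contained in
$e_\beta \restriction \delta$.
\end{proof}

Theorem \ref{osc_thm} allows us to translate a finite set of values of
$\osc$, although it gives no control over the shape of that set.
We therefore need a partition of the integers which works for all shapes
of a given size.

\begin{lem}\label{partition_lem}
For every positive integer $r$ there are a positive integer $p$ and a
function $f:\Zbb/p\Zbb \to 2$ such that whenever
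$A \subseteq \Zbb/p\Zbb$ has at most $r$ elements and $\epsilon < 2$,
there is an $m < p$ for which $f$ is constantly $\epsilon$ on $A + m$.
\end{lem}

\begin{proof}
Let $p \geq r$ and choose $f$ uniformly at random.
It suffices to consider sets $A$ of size exactly $r$.
The translates $A + m$ and $A + m'$ meet only if $m - m'$ is in $A - A$,
a set with at most $r^2$ elements.
Choosing greedily, we find at least $p/r^2$ pairwise disjoint translates
of $A$.
The events that $f$ is constantly $\epsilon$ on these translates are
independent and each has probability $2^{-r}$.
There are at most $2p^r$ pairs $(A,\epsilon)$, so the probability that
$f$ fails for one of them is at most
$$2p^r (1 - 2^{-r})^{p/r^2}.$$
This is less than $1$ if $p$ is sufficiently large.
\end{proof}

Apart from narrowness, the next lemma is a special case of a theorem of
Peng and Wu \cite{PengWu}.
I include a proof because we need to know the form of the colorings.

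\begin{lem}\label{finite_lem}
For each $n < \omega$ there is a narrow $n$-Galvin coloring of
$\omega_1$.
\end{lem}

\begin{proof}
We may assume that $n > 0$.
Take $p$ and $f$ from Lemma \ref{partition_lem} for $r = n^2$ and
define, for $\alpha < \beta < \omega_1$,
$$c(\alpha,\beta) = f\big(\osc(\alpha,\beta) \bmod p\big).$$
Each countable $Z \subseteq \omega_1$ is contained in some
$\delta < \omega_1$, and only countably many $\beta$ lie below $\delta$.
Hence $c$ is narrow by Lemma \ref{narrow_lem}.

Let $\Acal$ and $\epsilon$ be as in the definition of an $n$-Galvin
coloring.
Passing to an uncountable subfamily, we may assume that all members of
$\Acal$ have the same size.
Apply Theorem \ref{osc_thm} with $\Bcal = \Acal$ to get $a$ and
$b_0,\ldots,b_{p-1}$.
The set
$$A = \{\osc(\alpha,\beta) \bmod p : \alpha \in a,\ \beta \in b_0\}$$
has at most $n^2$ elements, so $f$ is constantly $\epsilon$ on $A + m$
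for some $m < p$.
If $\alpha$ is in $a$ and $\beta$ is in $b_m$, then the residue of
$\osc(\alpha,\beta)$ lies in $A + m$ and therefore
$c(\alpha,\beta) = \epsilon$.
Finally $a \ne b_m$, because $a < b_m$.
\end{proof}

We now turn to the second half of Theorem \ref{coloring_thm}.
For Martin's Axiom the argument is Galvin's \cite{Galvin}, and it does
not use narrowness.

\begin{lem}\label{MA_lem} (Productivity)
There is no Galvin coloring of $\omega_1$.
\end{lem}

\begin{proof}
Suppose that $c$ is one.
For $\epsilon < 2$, let $P_\epsilon$ consist of the finite
$a \subseteq \omega_1$ such that $c$ is constantly $\epsilon$ on
$[a]^2$, ordered by reverse inclusion.
Any uncountable subset of $P_\epsilon$ contains an uncountable
$\Delta$-system all of whose members properly contain its root $R$ and
have the same size.
Applying the Galvin property to the sets $a \setminus R$, we obtain two
members whose union is in $P_\epsilon$.
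Thus $P_0$ and $P_1$ satisfy the countable chain condition.
On the other hand the conditions $(\{\alpha\},\{\alpha\})$ for
$\alpha < \omega_1$ are pairwise incompatible in $P_0 \times P_1$.
\end{proof}

Galvin colorings exist under the Continuum Hypothesis, so $\PID$ cannot
exclude all of them.
Narrowness is what makes the relevant ideal a P-ideal.
The proof below follows the pattern by which Suslin trees are eliminated
in \cite{AT}.

\begin{lem}\label{PID_lem} ($\PID$)
There is no narrow Galvin coloring of $\omega_1$.
\end{lem}

\begin{proof}
Suppose that $c$ is narrow and Galvin.
For $\beta,\delta < \omega_1$ define
$$U_\beta = \{\alpha < \beta : c(\alpha,\beta) = 1\}, \qquad
\Ucal_\delta = \{U_\beta \cap \delta : \beta < \omega_1\}.$$
Each $\Ucal_\delta$ is countable since $c$ is narrow.
Let $\Ical$ be the ideal of all countable $Z \subseteq \omega_1$ which
have finite intersection with every $U_\beta$.

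\begin{claim}
$\Ical$ is a P-ideal.
\end{claim}

\begin{proof}
Given $Z_k$ $(k < \omega)$ in $\Ical$, fix a $\delta < \omega_1$ which
contains all of them and write $\Ucal_\delta = \{A_j : j < \omega\}$.
Put
$$Z = \bigcup_{k < \omega}
\Big( Z_k \setminus \bigcup_{j \leq k} A_j \Big).$$
Each $Z_k \setminus Z$ is finite.
Also $Z \cap A_j$ is contained in the finite set
$\bigcup_{k < j} (Z_k \cap A_j)$, so $Z$ is in $\Ical$.
\end{proof}

We will see that neither alternative of the dichotomy can hold for
$\Ical$.

\begin{claim}
Every uncountable $X \subseteq \omega_1$ has a countable subset which is
not in $\Ical$.
\end{claim}

\begin{proof}
If not, then each $X \cap U_\beta$ is in $\Ical$ and hence is finite.
For each limit ordinal $\delta$ put $x_\delta = \min(X \setminus \delta)$.
By the pressing down lemma there are a $\gamma < \omega_1$ and an
uncountable set $D$ of limit ordinals above $\gamma$ such that
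$X \cap U_{x_\delta} \cap \delta \subseteq \gamma$ for all $\delta$ in
$D$.
Shrinking $D$, we may assume that $x_\delta < \delta'$ whenever
$\delta < \delta'$ are in $D$.
For such a pair, $x_\delta$ lies in $X \cap [\gamma,\delta')$ and so
$c(x_\delta,x_{\delta'}) = 0$.
The singletons $\{x_\delta\}$ for $\delta$ in $D$, together with
$\epsilon = 1$, now witness that $c$ is not $1$-Galvin.
\end{proof}

\begin{claim}
Every uncountable $X \subseteq \omega_1$ has an infinite subset which is
in $\Ical$.
\end{claim}

\begin{proof}
Suppose that $X$ is a counterexample and let $\delta$ be a limit
ordinal.
Write $\Ucal_\delta = \{A_j : j < \omega\}$.
For some $k$ the set
$(X \cap \delta) \setminus \bigcup_{j \leq k} A_j$ must be finite, since
otherwise we could pick distinct points from these sets, one for each
$k$, and obtain an infinite subset of $X$ in $\Ical$.
So there is a finite $F_\delta \subseteq \omega_1$ such that the sets
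$U_\beta$ $(\beta \in F_\delta)$ cover all but finitely many points of
$X \cap \delta$.
Choose $\gamma_\delta < \delta$ above these exceptional points and above
the elements of $F_\delta \cap \delta$.
Setting $b_\delta = F_\delta \setminus \delta$, we have
$$X \cap [\gamma_\delta,\delta) \subseteq
\bigcup_{\beta \in b_\delta} U_\beta.$$

Let $x_\delta = \min(X \setminus \delta)$ and
$a_\delta = b_\delta \cup \{x_\delta\}$.
Pressing down and then shrinking, we find $\gamma$, $n$, and an
uncountable set $D$ of limit ordinals such that:
\begin{enumerate}

\item $\gamma_\delta = \gamma$ and $|a_\delta| = n$ for all $\delta$ in
$D$.

\item $a_\delta \subseteq [\delta,\delta')$ whenever $\delta < \delta'$
are in $D$.

\end{enumerate}
The sets $a_\delta$ $(\delta \in D)$ are nonempty and pairwise disjoint.
If $\delta < \delta'$ are in $D$, then $x_\delta$ is in
$X \cap [\gamma,\delta')$, and so $c(x_\delta,\beta) = 1$ for some
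$\beta$ in $b_{\delta'}$.
Hence these sets, together with $\epsilon = 0$, witness that $c$ is not
$n$-Galvin.
\end{proof}

In any decomposition of $\omega_1$ into countably many sets, one of the
sets is uncountable.
The three claims therefore contradict $\PID$.
\end{proof}

Lemmas \ref{finite_lem}, \ref{MA_lem}, and \ref{PID_lem} establish
Theorem \ref{coloring_thm}, and it remains to draw the logical
consequences.

\begin{proof}[Proof of the Main Theorem]
Let $\phi$ be the sentence of Theorem \ref{reduction_thm}.
By Theorem \ref{coloring_thm} it has a model, and $N$ is standard in all
of its models.

Let $d$ be a new constant and let $\bar k$ be the numeral for $k$.
The countable theory
$$\{\phi, N(d)\} \cup \{\bar k < d : k < \omega\}$$
has no model.
Each finite subset is satisfied in any model of $\phi$ by interpreting
$d$ as a large enough number.
Thus $L(Q^2)$ is not countably compact.

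Next let $\psi$ be a first order sentence in the language of arithmetic
with a new unary predicate, and let $\psi^N$ be its relativization to
$N$.
Since the new predicate does not occur in $\phi$, the sentence
$\phi \rightarrow \psi^N$ is valid iff $(\Nbb,Y)$ satisfies $\psi$ for
every $Y \subseteq \Nbb$.
The set of $\psi$ with the latter property is $\Pi^1_1$-complete and the
map $\psi \mapsto (\phi \rightarrow \psi^N)$ is recursive.
Hence the set of valid sentences of $L(Q^2)$ is $\Pi^1_1$-hard.
In particular it is not recursively enumerable.
\end{proof}

\section{Closing remarks}

The two axioms were used only in Lemmas \ref{MA_lem} and \ref{PID_lem}.
The rest of the argument shows in ZFC that each conclusion of
Theorem \ref{MM_thm} has combinatorial content of its own.

\begin{thm}
If $L(Q^2)$ is countably compact or axiomatizable, then there is a
narrow Galvin coloring of $\omega_1$.
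\end{thm}

It is natural to ask how much more of the strength of $\diamondsuit$ can
be recovered from the logic.
Both $\MA_{\aleph_1}$ and $\PID$ imply Suslin's Hypothesis, but the
proof above does not show that this common consequence is sufficient.

\begin{question}
If $L(Q^2)$ is countably compact, must there be a Suslin tree?
\end{question}

The Main Theorem provides a lower bound for the complexity of the valid
sentences.
I do not know whether this bound is attained, nor whether under a strong
forcing axiom the logic can describe $\omega_1$ in the way that it
describes $\omega$.

\begin{question}
Assume $\PFA$.
Is the set of valid sentences of $L(Q^2)$ a $\Pi^1_1$ set?
Is there a satisfiable sentence of $L(Q^2)$ in every model of which a
specified linear order is isomorphic to $\omega_1$?
\end{question}

\end{document}
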